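\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}

\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Forests and almost finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Kerr and Naryshkin that free
actions of countably infinite elementary amenable groups on finite-dimensional compact
metrizable spaces are almost finite. The proof rounds a fractional matching along
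forests. It uses only the F{\o}lner condition, and so it also yields the extension to all
countably infinite amenable groups due to Glasner and Liu.
\end{abstract}

\maketitle

\section{Introduction}

To tile a free action of an amenable group one first covers most of the space by
disjoint towers with F{\o}lner shapes, and then has to decide what to do with the rest.

In the measure-preserving theory of Ornstein and Weiss \cite{OrnWei87} a remainder of small
measure can usually be ignored. In topological dynamics one needs to cut it into
pieces and move these disjointly into a small fraction of the tower levels. This
is the content of almost finiteness, which was introduced by Matui for zero-dimensional spaces
\cite{Mat12} and by Kerr in general \cite{Ker20}. Kerr and Szab{\'o} located the difficulty by
means of two theorems about free actions of a countably infinite amenable group. First,
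almost finiteness is equivalent to the small boundary property together with
comparison, the latter meaning that an open set can be moved piecewise into any open set which is
larger for every invariant probability measure. Second, if all free actions of the group on zero-dimensional
compact metrizable spaces are almost finite, then so are all those on finite-dimensional ones
(Theorem~6.1 and Corollary~7.7 of \cite{KerSza20}). The problem is thus one of
constructing matchings which vary continuously over the space. Downarowicz and Zhang
solved it for groups of locally subexponential growth \cite{DowZha23}.

Our purpose is to give a simple proof of the following result. The elementary amenable case
is the main theorem of Kerr and Naryshkin \cite{KerNar21}, and the general case
is due to Glasner and Liu \cite{GlaLiu26}.

\begin{theoremi}\label{T-A}
Let $G$ be a countably infinite amenable group, for example an elementary amenable one, and let
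$X$ be a compact metrizable space of finite covering dimension. Then every free continuous action
$G\curvearrowright X$ is almost finite.
\end{theoremi}

We know of three earlier proofs that cover elementary amenable groups, each of which relies on both
theorems of Kerr and Szab{\'o}. Kerr and Naryshkin use Osin's inductive description
of the class and handle extensions by $\Zb$ with an intricate tower construction.
Naryshkin \cite{Nar24} replaced this construction by a short argument that passes from an infinite normal subgroup
to the whole group. His proof still needs the induction and its base cases, as well as comparison
for multisets. Glasner and Liu use clopen matchings and bisections of groupoids to show that $3a\leq 2b$ implies $a\leq b$
in the clopen type semigroup. They then improve a partial matching until the unmatched part can be
absorbed by repeated use of this implication. Their comparison theorem also applies to nonfree actions,
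which we do not treat, and their three-to-two method has been extended to amenable groupoids
in \cite{EleTim26,LiuMaWu26}.

Here we construct the matching directly, in less than a page (Theorem~\ref{T-matching}).
If $A$ is smaller than $B$ in every invariant measure, then averaging produces a fractional matching $w$
in which each point of $A$ sends mass $1$ and each point of $B$ receives at most $1-\eps$.
By cancelling cycles we make the support of $w$ a forest inside every orbit copy of a fixed F{\o}lner set.
We root these forests arbitrarily and let $p(a,b)$ be the frequency with which $a$ is the parent of $b$.
A vertex has at most one parent, and its other neighbours are its children. Therefore $w+p$ has
average at least $1$ over the edges at each $a\in A$, and sum less than $2$ over the edges at each
$b\in B$. Sending each $a$ along an edge with $w+p\geq 1$ gives an injection of $A$ into $B$.
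No point is left unmatched, and so there are no augmenting paths, no type semigroup, and no
induction over groups.

For zero-dimensional spaces Theorem~\ref{T-matching} amounts to comparison, and a reader who grants
the two theorems of Kerr and Szab{\'o}, as the earlier proofs do, can stop there. We will not use them, however,
since the rest of Theorem~\ref{T-A} can be proved from scratch in about two more pages. Beyond the F{\o}lner
condition and standard topology and measure theory, our only input is a classical fact of
dimension theory, which is stated in Section~\ref{S-lemmas}.

Most of the ingredients have a history. Passing to a fractional matching with forest-like support
and assigning vertices to their children is a standard rounding method for finite
graphs \cite{LenShmTar90}, and fractional matchings with acyclic support were used in the measurable
setting by Bowen, Kun, and Sabok \cite{BowKunSab21}. The principle that amenability selects directions
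in a tree is familiar from the work of Adams \cite{Ada90} (see \cite{NarVac25} for a Borel form).
The step we believe to be new is the use of the sum $w+p$ to turn incompatible local rootings
into an exact matching. Our tiling argument begins with the Ornstein--Weiss greedy procedure, run at a single scale
and with a low threshold as in \cite{KerNar21}. It then distributes the remainder among the tiles by a
matching, as in \cite{DowHucZha19,ConJacKerMarSewTuc18,DowZha23}.
Lemma~\ref{L-basis} is due to Lindenstrauss for $\Zb$ \cite{Lin95} and to Szab{\'o} in general \cite{Sza15},
and Lemma~\ref{L-absorb} is a variant of results in \cite{Buc13} and Section~7 of \cite{KerSza20}.

By Theorem~12.4 of \cite{Ker20}, an almost finite free minimal action of a countably infinite group has
a $\cZ$-stable crossed product. We thus recover the following consequence, which is the
source of the classification result in \cite{KerNar21}.

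\begin{corollaryi}
If the action in Theorem~\ref{T-A} is minimal, then $C(X)\rtimes G$ is $\cZ$-stable.
\end{corollaryi}

After fixing terminology in Section~\ref{S-notation}, we construct matchings in Section~\ref{S-matchings}.
Section~\ref{S-lemmas} contains the two lemmas that deal with boundaries in positive dimension.
In Section~\ref{S-tilings} we build the tilings and deduce Theorem~\ref{T-A}.

\section{Terminology and notation}\label{S-notation}

Throughout, $G$ is a countably infinite amenable group acting freely and continuously on a nonempty
compact metric space $X$, and $M_G(X)$ is the set of invariant Borel probability measures.
By freeness, if $F\subseteq G$ is finite then each point of $X$ lies in $Fx$ for exactly $|F|$ points $x$.

Given finite sets $K,F\subseteq G$, let $\partial_K F$ be the set of $t\in G$ for which $Kt$ meets both $F$ and
$G\setminus F$. We call $F$ {\it $(K,\delta)$-invariant} when $|\partial_K F|\leq\delta|F|$.
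As $G$ is infinite and amenable, there are arbitrarily large such $F$ for every $K$ and every $\delta>0$.

A {\it tower} $(S,V)$ consists of a finite {\it shape} $S\subseteq G$ and a {\it base} $V\subseteq X$
whose {\it levels} $sV$, $s\in S$, are pairwise disjoint. Finitely many towers $(S_i,V_i)$ form a {\it castle} when the sets
$S_iV_i$ are pairwise disjoint. For a closed set $Z$ and an open set $U$, the notation $Z\prec U$ means that $Z$ is covered by
finitely many open sets $O_j$ which have pairwise disjoint translates $s_jO_j\subseteq U$.
Following \cite{Ker20}, we call the action {\it almost finite} if, given $n\in\Nb$, a finite $K\subseteq G$, and $\delta>0$,
one can always find a castle $\{(S_i,V_i)\}_{i\in I}$ with open bases such that
\begin{enumerate}
\item the shapes are $(K,\delta)$-invariant and the levels have diameter less than $\delta$, and
\item $X\setminus\bigsqcup_i S_iV_i\prec\bigsqcup_i S_i'V_i$ for some $S_i'\subseteq S_i$ with $|S_i'|\leq|S_i|/n$.
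\end{enumerate}

An algebra $\sA$ of Borel subsets of $X$ is {\it admissible} if it is $G$-invariant, contains a basis for the
topology, and satisfies $\mu(\partial V)=0$ for all $V\in\sA$ and $\mu\in M_G(X)$. The example to keep in mind is the algebra of clopen
subsets of a zero-dimensional space. Once $\sA$ is fixed, we call its members {\it regular}, and we call a function
{\it regular} if it takes finitely many values, each on a regular set. We will use two simple observations.

First, for every finite $F\subseteq G$ there is a finite partition of $X$ into regular sets $V$, of diameter as small as we like,
such that each $(F,V)$ is a tower. Indeed by freeness every point has a regular neighbourhood of this kind, and we can
disjointify a finite subcover.

Second, local rules preserve regularity: if $f_1,\dots,f_m$ are regular functions on $X$ and $E\subseteq G$ is finite, then
a function whose value at $x$ is determined by the values $f_j(sx)$ for $j\leq m$ and $s\in E$ is regular.
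The constructions in Theorems~\ref{T-matching} and \ref{T-tiling} consist of finitely many such steps.
In order to make choices by local rules we fix an enumeration of $G$, to which the word ``first'' will refer.

\section{Matchings}\label{S-matchings}

Fix an admissible algebra.

\begin{theorem}\label{T-matching}
Let $A$ and $B$ be disjoint regular sets with $\mu(A)<\mu(B)$ for all $\mu\in M_G(X)$. Then there is a regular
function $\sigma\colon A\to G$ such that $a\mapsto\sigma(a)a$ is an injection of $A$ into $B$.
\end{theorem}

\begin{proof}
There is a finite set $E\subseteq G$ such that $|A\cap Ex|<|B\cap Ex|$ for all $x\in X$. Otherwise there would be a left F{\o}lner
sequence $(E_n)$ and points $x_n$ violating this inequality, and a weak$^*$ cluster point $\mu$ of the uniform
measures on the sets $E_nx_n$ would be invariant. It would satisfy $\mu(A)\geq\mu(B)$, since $\partial A$ and $\partial B$
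are $\mu$-null.

Put $\eps=1/|E|$ and $L=EE^{-1}$. For $a\in A$ and $b\in B$ define
\[
w(a,b)=\frac{1}{|E|}\sum_{x\,:\,a,b\in Ex}\frac{1}{|B\cap Ex|},
\]
and set $w=0$ on the rest of $X\times X$. Then $w(a,b)=0$ unless $b\in La$, and the functions $x\mapsto w(x,sx)$ for $s\in G$ are
regular. Since $|A\cap Ex|/|B\cap Ex|\leq 1-\eps$ for every $x$, we have
\begin{equation}\label{E-w}
\sum_{b}w(a,b)=1\quad(a\in A),\qquad\sum_{a}w(a,b)\leq 1-\eps\quad(b\in B).
\end{equation}
We regard the pairs $(a,b)$ with $w(a,b)>0$ as the edges of an undirected bipartite graph on $X$.
Choose a finite set $F\subseteq G$ with $|LF|<(1+\eps)|F|$, put $W=LF$, and call the sets $Wx$ for $x\in X$ {\it windows}.

We next modify $w$ so that no window contains a cycle. Any cycle has even length, so we can
alternately subtract and add its least weight along its edges, beginning at an edge of least weight. This preserves the sums
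in \eqref{E-w}, creates no edges, and deletes at least one. Finitely many such moves will therefore remove all cycles from a given window.
Now partition $X$ into regular sets $V_1,\dots,V_m$ such that each $(W,V_i)$ is a tower. For $i=1,\dots,m$ in turn, remove
the cycles from all of the windows $Wx$ with $x\in V_i$, using a rule that depends only on the current matrix
$(w(sx,tx))_{s,t\in W}$. These windows are pairwise disjoint, so they can be treated simultaneously, and the
functions $x\mapsto w(x,sx)$ remain regular. As edges are never created, after the last stage the graph induces a forest on every window.
From now on we work with this $w$ and its graph.

For each $x\in X$, root every tree of the forest on $Wx$ at its vertex $sx$ for which $s\in W$ comes first. For $a\in A$ and $b\in B$ set
\[
p(a,b)=\frac{1}{|F|}\,\big|\{x\in X: a\text{ is the parent of }b\text{ in the rooted forest on }Wx\}\big| .
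\]
A point $b\in B$ lies in $Wx$ for $|W|$ points $x$, and has at most one parent each time. A point $a\in A$ lies in $Fx$ for $|F|$ points $x$.
For each of these we have $La\subseteq Wx$, so that $Wx$ contains $a$ together with all of its $\deg(a)$ neighbours, and all but at most one of
the neighbours are children of $a$. Hence
\begin{equation}\label{E-p}
\sum_b p(a,b)\geq\deg(a)-1,\qquad\sum_a p(a,b)\leq\frac{|W|}{|F|}<1+\eps .
\end{equation}
The function $q=w+p$ on $A\times B$ vanishes off the edges, and adding \eqref{E-w} to \eqref{E-p} gives
\[
\sum_b q(a,b)\geq\deg(a)\geq 1,\qquad\sum_a q(a,b)<2 .
\]
By the first estimate every $a\in A$ has a neighbour $b$ with $q(a,b)\geq 1$. By the second, no $b$ serves in this way for two different
points $a$. We can thus take $\sigma(a)$ to be the first $s\in L$ such that $sa\in B$ and $q(a,sa)\geq 1$.
\end{proof}

\section{Two lemmas}\label{S-lemmas}

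The first lemma of this section provides an admissible algebra when $X$ is finite-dimensional, and the second will
dispose of the boundaries of its members. Neither is needed when $X$ is zero-dimensional.

Call a set $Z\subseteq X$ {\it sparse} if it is closed and there is a $k\in\Nb$ such that $Z$ meets every orbit in at most $k$ points
(such sets are also known as topologically small). Sparseness passes to closed subsets, translates, and finite unions.
A sparse set is null for every $\mu\in M_G(X)$, because $|E|\mu(Z)=\int|Z\cap Ex|\,d\mu(x)\leq k$ for all finite $E\subseteq G$.

We will use the following classical fact (Theorem~VI.1 of \cite{HurWal41}): if $\dim X\leq d$, then every continuous map
$X\to\Rb^{d+1}$ is a uniform limit of continuous maps that omit the value $0$.

\begin{lemma}\label{L-basis}
Suppose that $\dim X=d<\infty$. Then the Borel sets with sparse boundary form an admissible algebra.
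\end{lemma}

\begin{proof}
By the remarks above we need only show that these sets include a basis. Let $(E,C)$ be a tower with $|E|=d+1$ and $C$ closed.
Consider the set of $f\in C(X,\Rb)$ for which the map $x\mapsto(f(sx))_{s\in E}$ omits $0\in\Rb^E$ on $C$. This set is open by compactness.
It is also dense. Indeed, given any $f$, approximate the associated map by a map $(h_s)_{s\in E}$ that omits $0$. Since the
levels are disjoint, $sx\mapsto h_s(x)-f(sx)$ for $s\in E$ and $x\in C$ defines a continuous function of small norm on $EC$.
Extend it to $X$ with the same norm by Tietze's theorem, and add the result to $f$.

There are countably many $E$, and for each of them $X$ is covered by finitely many such $C$. By the Baire category theorem there is thus a dense set of
$f\in C(X,\Rb)$ whose zero set meets every orbit in at most $d$ points. Given an open set $O$ and a point $x\in O$, choose such an $f$ which is positive at $x$
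and negative on $X\setminus O$. Then $\{f>0\}$ is an open neighbourhood of $x$ in $O$ with sparse boundary.
\end{proof}

Call a subset of $X$ {\it large} if it is open and meets every orbit in an infinite set. Removing a sparse set from a large set
leaves a large set.

\begin{lemma}\label{L-absorb}
If $Z$ is sparse and $U$ is large, then $Z\prec U$.
\end{lemma}

\begin{proof}
In the definition of $Z\prec U$ we may use closed sets in place of the open sets $O_j$, and we may require either that they lie in $Z$
or that their interiors cover $Z$. This is because a finite open cover of $Z$ can be shrunk to a closed one, while finitely many disjoint compact subsets of $U$
have disjoint closed neighbourhoods in $U$.

Call a sparse set {\it negligible} if it satisfies the conclusion for every large $U$. A union of two negligible sets is negligible.
Indeed, after we move closed pieces of the first set disjointly into $U$, the unused part of $U$ is still large and can receive the second.

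Let $Z$ be a closed set that meets every orbit in at most $k$ points. We show that $Z$ is negligible by induction on $k$, the case $k=0$ being trivial. Given a
large set $U$, take a finite $D\subseteq G$ with $D^{-1}U=X$. By compactness and freeness, $Z$ is a union of closed sets $C_1,\dots,C_m$ such that
each $(D,C_i)$ is a tower and $s_iC_i\subseteq U$ for some $s_i\in D$. When $s_i\neq s_j$ put
\[
Z_{ij}=C_i\cap s_i^{-1}s_jC_j .
\]
If $z\in Z_{ij}$ then $s_j^{-1}s_iz$ lies in $Z$, but not in $C_i$, since $s_iC_i\cap s_jC_i=\emptyset$. Thus $Z_{ij}$ meets every orbit
in at most $k-1$ points, and so the union $Z'$ of the sets $Z_{ij}$ is negligible. We can therefore find finitely many closed sets whose interiors cover $Z'$ and
which have pairwise disjoint translates in the large set $U\setminus DZ$. Let $O$ be the union of these interiors. What remains of $Z$ is covered by the closed sets
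$Y_s=\bigcup_{i:s_i=s}(C_i\setminus O)$ for $s\in D$. Their translates $sY_s$ lie in $U\cap DZ$, and are pairwise disjoint
because $Z'\subseteq O$. Hence $Z\prec U$.
\end{proof}

\section{Tilings}\label{S-tilings}

Fix again an admissible algebra. If $c\mapsto R_c$ is a regular function from a regular set $C$ to the finite subsets of $G$, then for every $\mu\in M_G(X)$ we have
\begin{equation}\label{E-count}
\int_C|R_c|\,d\mu(c)=\int_X|\{c\in C:x\in R_cc\}|\,d\mu(x),
\end{equation}
since both sides are equal to $\sum_{s\in G}\mu(\{c\in C:s\in R_c\})$.

\begin{theorem}\label{T-tiling}
Let $K\subseteq G$ be finite and let $\delta>0$. Then there is a castle with regular bases whose levels partition $X$ and whose shapes are
$(K,\delta)$-invariant and have cardinality at least $1/\delta$.
\end{theorem}

\begin{proof}
Take $0<\eta<\frac16$ with $(1+4|K|)\eta\leq\delta$, and a finite set $F\subseteq G$ with $|K||\partial_KF|\leq\eta^3|F|$ and
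$|F|\geq\eta^{-2}$. Partition $X$ into regular sets $V_1,\dots,V_m$ such that each $(F,V_i)$ is a tower. Starting from $Y_0=\emptyset$, define
\[
C_i=\{c\in V_i:|Fc\setminus Y_{i-1}|\geq\eta|F|\},\qquad Y_i=Y_{i-1}\cup FC_i ,
\]
and for $c\in C_i$ let $T_c=\{s\in F:sc\notin Y_{i-1}\}$. Then $c\mapsto T_c$ is a regular function on $C=\bigsqcup_iC_i$, we have
$|T_c|\geq\eta|F|\geq1/\eta$, and the {\it tiles} $T_cc$ partition $Y_m$. Call $c$ and its tile {\it good} if $T_c$ is $(K,\eta)$-invariant,
and let $A$ be the complement in $X$ of the union of the good tiles.

We claim that $\mu(A)\leq2\eta$ for every $\mu\in M_G(X)$. By construction $|Fx\setminus Y_m|<\eta|F|$ for all $x\in X$, and integrating gives
$\mu(X\setminus Y_m)\leq\eta$. Since the tiles are disjoint, \eqref{E-count} gives $\eta|F|\mu(C)\leq1$.
Suppose now that $x\in(\partial_KT_c)c$, which means that $Kx$ meets both the tile $T_cc$ and its complement. For a given $x$ this happens for at most $|K|$ points $c$.
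Moreover, as each tile is a Boolean combination of sets $Fc'$ with $c'\in C$, the set $Kx$ must meet both some such $Fc'$ and its complement,
so that $x\in(\partial_KF)C$. By \eqref{E-count} we obtain
\[
\int_C|\partial_KT_c|\,d\mu(c)\leq|K|\,\mu((\partial_KF)C)\leq|K||\partial_KF|\,\mu(C)\leq\eta^2 .
\]
When $c$ is not good we have $|T_c|<|\partial_KT_c|/\eta$, and so the union of the tiles that are not good has measure at most $\eta$. This proves the claim.

For good $c$ let $T_c'$ consist of the first $\lceil3\eta|T_c|\rceil$ elements of $T_c$. Then $|T_c'|\leq4\eta|T_c|$, since $\eta|T_c|\geq1$.
The union $B$ of the sets $T_c'c$ is regular and disjoint from $A$, and for every $\mu\in M_G(X)$ it follows from \eqref{E-count} that
\[
\mu(B)\geq3\eta\,\mu(X\setminus A)\geq3\eta(1-2\eta)>2\eta\geq\mu(A).
\]
Theorem~\ref{T-matching} thus provides an injection $\varphi\colon A\to B$ of the form $\varphi(a)=\sigma(a)a$ with $\sigma$ regular.
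For good $c$ define $S_c\subseteq G$ by
\[
S_cc=T_cc\sqcup\varphi^{-1}(T_c'c).
\]
These sets partition $X$, the function $c\mapsto S_c$ is regular, and $|S_c|\geq1/\eta\geq1/\delta$. Furthermore
$\partial_KS_c\subseteq\partial_KT_c\cup K^{-1}(S_c\setminus T_c)$, so that
\[
|\partial_KS_c|\leq\eta|T_c|+4\eta|K||T_c|\leq\delta|S_c| .
\]
The values of the function $c\mapsto S_c$ and the corresponding fibres are the shapes and bases of the desired castle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-A}]
Let $n\in\Nb$, a finite set $K\subseteq G$, and $\delta>0$ be given. We may assume that $\delta\leq1/n$. Apply Theorem~\ref{T-tiling} with the algebra of
Lemma~\ref{L-basis} to get a castle $\{(S_i,V_i)\}_{i\in I}$. After partitioning the bases into sufficiently small regular sets, we may assume that all
levels have diameter less than $\delta$. Passing to the interiors of the bases, we obtain a castle $\{(S_i,V_i^\circ)\}_{i\in I}$ that satisfies condition (i) in the definition
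of almost finiteness.

Its remainder $Z=X\setminus\bigsqcup_iS_iV_i^\circ$ is a closed subset of $\bigcup_iS_i\,\partial V_i$ and hence is sparse. For each $i$ choose a singleton
$S_i'\subseteq S_i$, so that $|S_i'|\leq\delta|S_i|\leq|S_i|/n$. Every orbit is infinite and is partitioned into finite sets of the form $S_ix$ with $x\in V_i$. It therefore has
infinitely many points in $\bigsqcup_iS_i'V_i$, and only finitely many of these lie in $Z$. It follows that the open set $U=\bigsqcup_iS_i'V_i^\circ$ is large.
Lemma~\ref{L-absorb} now gives $Z\prec U$, which is condition (ii).
\end{proof}

\end{document}
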